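\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cS}{{\cal S}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf The area law and $N=2$ black holes above the BPS bound}

\vspace{1cm}
{\bf Abstract}
\end{center}
\begin{quote}\small
We extend the entropy formula for four-dimensional $N=2$ supersymmetric
black holes with higher-derivative interactions to nonzero temperature.
The terms linear and quadratic in the temperature are derived in closed
form, to all orders in the derivative expansion and for general charges
and asymptotic moduli. The specific heat is the product of the horizon
area and a derivative of the Wald entropy. For Calabi-Yau
compactifications the result reproduces both central charges of the
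microscopic description.
\end{quote}
\vspace{5mm}

\noindent
Consider $N=2$ supergravity with $n$ physical vector multiplets and with
higher-derivative couplings encoded in a holomorphic function
$F(X,\hat A)$. Wald's entropy \cite{Wald} of a supersymmetric black hole
with charges $(p^I,q_I)$ equals \cite{CDWM,dW}
\be
\cS_0=\pi\big[\,|Z|^2-256\,\im F_{\hat A}\big]\,, \label{S0}
\ee
where $\pi|Z|^2$ is one quarter of the horizon area. For Calabi-Yau
compactifications this agrees with the state counting of \cite{MSW},
which involves only the left-moving central charge of a $(0,4)$ conformal
field theory. The right-movers are excited when the black hole is heated.
Supersymmetry is then broken, and the argument that leads to
(\ref{S0}) no longer applies.

We will show that the supersymmetric solution nevertheless determines the
next two terms. Let $(h^I,h_I)$ be the constants in its harmonic
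functions, which encode the moduli at infinity, and define
\be
\Lambda=\Big(h^I\frac{\pa}{\pa p^I}+h_I\frac{\pa}{\pa q_I}\Big)\cS_0\,.
\label{Lambda}
\ee
Then a static black hole with the same charges and asymptotic moduli, and
with temperature $T$, has entropy and mass
\be
\begin{aligned}
\cS&=\cS_0+2\pi|Z|^2\,\Lambda T\,(1+3\Lambda T)+o(T^2)\,,\\
M&=M_0+\pi|Z|^2\,\Lambda T^2\,(1+4\Lambda T)+o(T^3)\,,
\end{aligned}\label{main}
\ee
where $M_0$ is the BPS mass. This holds for any function $F$, to all
orders in $\hat A$. We will also show that the invariants based on
kinetic multiplets \cite{dWKvZ,BdWKL} do not modify (\ref{main}), on the
assumption that the extremal solution stays supersymmetric when they are
added.

Without higher derivatives, near-extremal $N=2$ black holes were compared
with the microscopic theory in \cite{BCS}. For that case Larsen
\cite{Larsen} obtained the linear term in (\ref{main}), as the derivative
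of $\cS_0^2$ along $h$, and the idea of moving the charges along $h$ is
taken from his work. Equation (\ref{main}) shows that with higher
derivatives one of the two factors of $\cS_0$ must be replaced by the
area term. Gruss and Oz \cite{GO} included $R^2$-terms for special
charges, and constructed large black holes to first order in these terms.
Kraus and Larsen \cite{KL} derived the exact central charges from
anomalies, which requires an $AdS_3$ region. Higher-derivative corrections
to the near-extremal specific heat in theories without supersymmetry were
studied in \cite{JT}. The finite-temperature solutions of \cite{index}
hold to all orders, but they are complex and supersymmetric, and they
compute an index rather than the thermal entropy.

Before giving the derivation we specify its setting. The black holes are
static, spherically symmetric and asymptotically flat, the
hypermultiplets are neutral and constant, and Newton's constant equals
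one. We assume that the two-derivative theory has a regular BPS black hole
for the given charges and moduli, along whose flow the kinetic terms are
positive and the coefficients in $F=\sum_gF^{(g)}(X)\,\hat A^g$ are
regular. All statements are meant order by order in the derivative
expansion, and the non-extremal solutions are constructed by matched
asymptotic expansions. Nothing is claimed about convergence, about
rotating or small black holes, or about loops of massless fields.

\medskip
We begin with the part of the argument that rests on general covariance
and on the Noether charge. Reduce the theory on the two-sphere at fixed
charges, and eliminate the electric and auxiliary fields by iteration.
What remains is a covariant two-dimensional theory for a metric and
$2n+1$ real scalars $\phi$, namely the moduli and the radius $b$ of the
sphere. In ingoing coordinates a static line element reads
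\be
ds^2=-f(r)\,dv^2+2\,dv\,dr+b(r)^2\,d\Omega^2\,. \label{EF}
\ee
The two-dimensional metric has constant determinant. At any order in the
derivative expansion, a local covariant expression is therefore a
polynomial in $f$ and in the derivatives of $f$ and $\phi$, with
coefficients that depend smoothly on $\phi$. It also has a definite weight
under the diffeomorphism $r\to\lambda r$, $v\to v/\lambda$,
$f\to\lambda^2f$. Scalars have weight zero, and so do the scalar field
equations and the $vr$-component of the metric equation. The
$rr$-component has weight $-2$, and the $vv$-component is not independent.

We will see below that the extremal solution is a power series at the
horizon,
\be
\phi=\phi_0+\phi_1r+\phi_2r^2+\cdots\,,\qquad
f=f_2r^2+f_3r^3+f_4r^4+\cdots\,. \label{ext}
\ee
Introduce a small parameter $c$ of weight one and consider, for $r=O(c)$,
\be
\begin{aligned}
\phi&=\phi_0+\phi_1r+\phi_2r^2+\psi\,c^2\,,\\
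f&=(r^2-c^2)\,(f_2+f_3r+f_4r^2+\eta\,c^2)\,.
\end{aligned}\label{inner}
\ee
For suitable constants $\psi$ and $\eta$ this solves the field equations
up to terms of relative order three. To see this, note that each order of
each equation is a homogeneous polynomial in $r$ and $c^2$, which vanishes
at $c=0$ because (\ref{ext}) is a solution. A polynomial of weight less
than two cannot contain $c^2$. This disposes of the $rr$-equation through
relative order two, and of the other equations through relative order one.
At order two the latter leave one term each, proportional to $c^2$. These
terms give inhomogeneous linear equations for $\psi$ and $\eta$. Since
$\psi$ and $\eta$ describe constant shifts of the scalars and of the
$AdS_2$ radius, the matrix of this system is the Hessian of the entropy
function \cite{Sen}. It is invertible at a two-derivative BPS attractor,
and hence at every order.

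Next we must check that (\ref{inner}) belongs to the black hole with
unchanged asymptotic moduli. At each order in the derivative expansion one
inverts the linearized operator of the two-derivative theory. In the
throat its zero modes satisfy
\be
\big[(r^2-c^2)\,\delta\phi'\big]'=2\,\delta\phi\,,\qquad
\delta(fb^2)''=0\,,
\ee
where primes denote derivatives with respect to $r$. The two integration
constants of the second equation move the zeros of $f$, which we have put
at $r=\pm c$. The only solutions of the first equation that are regular at
the horizon are the $2n+1$ modes $\delta\phi\propto r$. Outside the throat
these modes are the variations of the constants $h$ that keep the BPS
solution static. Such variations correspond one-to-one to variations of
the asymptotic data, which are the $2n$ moduli and $f(\infty)$. Thus the
asymptotic data fix the amplitudes of the zero modes uniquely. Now
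(\ref{inner}) differs from (\ref{ext}) only by terms of order $c^2$. The
outer solution therefore has no perturbation of order $c$, and its
perturbation of order $c^2$ changes $\phi_1$ by an amount of order $c^2$,
up to logarithms. In the throat this is an effect of relative order three.
We conclude that (\ref{inner}) describes the near-extremal black hole
through relative order two. (Logarithms at higher orders are studied for
two-derivative theories in \cite{ZZ}.)

Let $\cS(r)$ denote Wald's integral evaluated on the sphere at radius $r$.
It is a scalar, so its term of weight one is a multiple of $r$ and is the
same as for the extremal solution. At the horizon $r=c$ we thus have
\be
\cS=\cS_0+\sigma_1c+\sigma_2c^2+o(c^2)\,,\qquad
T=\frac{f'(c)}{4\pi}=\frac{c}{2\pi}\,(f_2+f_3c)+O(c^3)\,, \label{ST}
\ee
where $\sigma_1=\cS'(0)$ is computed at extremality. To find $\sigma_2$ we
use the surface integral that underlies the first law \cite{Wald},
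\be
\delta{\cal H}=\oint d\Sigma_{\mu\nu}\,\big(\delta{\cal Q}^{\mu\nu}
-\xi^\mu\theta^\nu+\xi^\nu\theta^\mu\big)\,,
\ee
with $\xi=\pa_v$ and $\delta=\pa/\pa(c^2)$. Here ${\cal Q}^{\mu\nu}$ is the
Noether potential and $\theta^\mu$ is the surface term in the variation of
the Lagrangian. Evaluated on (\ref{inner}), $\delta{\cal H}$ is again
expanded in polynomials in $r$ and $c^2$. The vector $\xi$ carries weight
one and $\delta$ carries weight $-2$, so the term of relative order $k$
has weight $k-1$. For $k=2$ it must be a multiple of $r$. But
$\delta{\cal H}$ is independent of $r$ by the field equations, so this
term vanishes. At the horizon $\delta{\cal H}=T\,\delta\cS$. Consequently
\[
T\,\frac{d\cS}{d(c^2)}=\frac1{4\pi}\,(f_2+f_3c)(\sigma_1+2\sigma_2c)+o(c)
\]
has no term linear in $c$, which gives $\sigma_2=-f_3\sigma_1/(2f_2)$.
Eliminating $c$ from (\ref{ST}) we arrive at
\be
\cS=\cS_0+\frac{2\pi\sigma_1}{f_2}\,T\,
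\Big(1-\frac{3\pi f_3}{f_2^2}\,T\Big)+o(T^2)\,. \label{general}
\ee
It remains to compute $\sigma_1$, $f_2$ and $f_3$, and all three refer to
the extremal solution.

\medskip
We now come to supergravity, in the conventions of \cite{CDWKM,CDWMa}. The
function $F$ is homogeneous, $F(\lambda X,\lambda^2\hat A)=\lambda^2
F(X,\hat A)$. Its second argument is $\hat A=(T^-_{ab})^2$, where
$T^-_{ab}$ is the anti-selfdual auxiliary tensor of the Weyl multiplet.
Spherical symmetry leaves one component $w$ of this tensor, with
$\hat A=-4w^2$. The terms of the Lagrangian that contain the curvature or
the auxiliary scalar $D$ are
\be
\begin{aligned}
8\pi e^{-1}{\cal L}={}&e^{-\cal K}\big(D-\tfrac16R\big)
+\tfrac12\chi\big(D+\tfrac13R\big)\\
&+\Big[\tfrac i2F_{\hat A}\,\hat C
+\tfrac i2F_{\hat AI}\,\hat F^-\!\cdot{\cal F}^{-I}
+\tfrac i4F_{\hat A\hat A}\,\hat F^-\!\cdot\hat F^-+{\rm h.c.}\Big]
+\cdots\,.
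\end{aligned}\label{L}
\ee
Here $e^{-\cal K}=i(\bar X^IF_I-X^I\bar F_I)$ and
${\cal F}^{-I}=F^{-I}-\frac14\bar X^IT^-$. The hyperk\"ahler potential is
gauge-fixed to $\chi=-2$, and the hypermultiplet equation then imposes
$D=-\frac13R$. The fields $\hat F^-$ and $\hat C$ are the higher
components of the chiral multiplet whose lowest component is $\hat A$.

For the metric (\ref{EF}) the two-dimensional curvature is measured by
$u=\frac12f''$. The Ricci scalar $R$ and the single independent component
$W$ of the Weyl tensor are
\be
R=2u-\frac2{b^2}+4\,\Box\ln b+6f\,\frac{b'^2}{b^2}\,,\qquad
3W=u-\frac1{b^2}-\Box\ln b\,, \label{RW}
\ee
with $\Box x=(fx')'$. We have normalized $W$ so that $W=R/6$ when $b$ is
constant. The curvature enters $\hat F^-$ and $\hat C$ through the
superconformal Lorentz curvature, which is the Weyl tensor shifted by $D$,
and through a term that couples the Ricci tensor to $T^-T^+$. Both enter
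algebraically, so the coefficients can be read off from equation (3.8) of
\cite{CDWMa},
\be
\hat F^-_{ab}=-16\,(D+2W)\,T^-_{ab}\,,\qquad
\hat C=192D^2+384W^2-16|w|^2u+\cdots\,. \label{FC}
\ee
The omitted terms contain neither $u$ nor $D$. They include second
derivatives of $T^\pm_{ab}$, whose ordering does not affect Wald's
integral because $T^\pm_{ab}$ is invariant under radial boosts.

In this notation Wald's integral is
$\cS(r)=-\pi b^2\,\pa(8\pi e^{-1}{\cal L})/\pa u$. We may take the
derivative at fixed $D+\frac13R$ instead of fixed $D$, since the
difference is proportional to the field equation of $D$. Then
$\pa_uR=2$, $\pa_uW=\frac13$ and $\pa_uD=-\frac23$. It follows that
$\hat F^-$ does not vary at all, while
$\pa_u\hat C=-256(D-W)-16|w|^2$. For any static spherically symmetric
solution we obtain
\be
\cS(r)=\pi b^2\Big[e^{-\cal K}
-\big(16|w|^2+256\,(D-W)\big)\,\im F_{\hat A}\Big]\,. \label{waldgen}
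\ee

The supersymmetric solutions were determined in \cite{CDWKM}. In the
static case $f=e^{2g}$ and $b=re^{-g}$. We choose the chiral gauge in
which the phase of the Killing spinor is trivial, and use the rescaled
fields $Y^I=e^{-g}X^I$ and $\Upsilon=e^{-2g}\hat A$. The solutions are
then given by
\be
\begin{gathered}
Y^I-\bar Y^I=i\Big(h^I+\frac{p^I}r\Big)\,,\qquad
F_I-\bar F_I=i\Big(h_I+\frac{q_I}r\Big)\,,\qquad
\Upsilon=-64\,g'^2\,,\\
e^{-2g}=i(\bar Y^IF_I-Y^I\bar F_I)
+256\,e^g\,\vec\nabla\cdot\big(\im F_\Upsilon\,\vec\nabla e^{-g}\big)\,,
\end{gathered}\label{BPS}
\ee
where $\vec\nabla$ is the flat gradient and $h^Iq_I=h_Ip^I$. The last
equation in (\ref{BPS}) is the field equation of $D$. Because $\Upsilon$
vanishes at infinity, the relation between $h$ and the asymptotic moduli
is the same as in the two-derivative theory.

To expand near the horizon we set $y^I=rY^I$, $s=rg'=1-rb'/b$ and
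$\upsilon=r^2\Upsilon=-64s^2$. With $F$ now evaluated at $(y,\upsilon)$ we
define
\be
N=i(\bar y^IF_I-y^I\bar F_I)=b^2e^{-\cal K}\,,\qquad m=\im F_\Upsilon\,.
\ee
By homogeneity (\ref{BPS}) becomes
\begin{gather}
y^I-\bar y^I=iP^I\,,\qquad F_I-\bar F_I=iQ_I\,, \label{stab}\\
b^2=N+256\,\frac rb\,\big[m\,(rb'-b)\big]'\,, \label{beq}
\end{gather}
where $P^I=p^I+rh^I$ and $Q_I=q_I+rh_I$. Iterating these equations
produces a power series in $r$ at every order, as was claimed in
(\ref{ext}). At $r=0$ one has $s=1$, $\upsilon=-64$ and $b^2=N=|Z|^2$.

On this solution $b^2|w|^2=16s^2$. Inserting $f=r^2/b^2$ into (\ref{RW})
and using $D=-\frac13R$ gives $b^2(D-W)=2s(1-s)$. Hence (\ref{waldgen})
takes the form
\be
\cS(r)=\pi\big[N-256\,s(2-s)\,m\big]\,. \label{waldflow}
\ee
This extends (\ref{S0}) to the whole attractor flow. The important feature
is that $s(2-s)=1-(rb'/b)^2$ has no term linear in $r$.

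To differentiate (\ref{waldflow}) we use the identity behind the
variational principle for the attractor equations (see \cite{CDWMa}). For
real $\upsilon$, homogeneity and (\ref{stab}) imply
$N+4\upsilon m=4\,\im F-(y^I+\bar y^I)Q_I$. Taking the differential of
this relation one finds
\be
dN+4\upsilon\,dm=(F_I+\bar F_I)\,dP^I-(y^I+\bar y^I)\,dQ_I\,. \label{dN}
\ee
The term with $d\upsilon$ has dropped out. At the horizon the left-hand
side is $d(N-256\,m)$. If we vary the charges, (\ref{dN}) therefore gives
the gradient of $\cS_0/\pi$. If we vary $r$, it gives the same gradient
contracted with $h$, so that
\be
\pi\,(N-256\,m)'\big|_{r=0}
=\pi\big[h^I(F_I+\bar F_I)-h_I(y^I+\bar y^I)\big]_{r=0}=\Lambda\,.
\label{LL}
\ee
From (\ref{waldflow}) we conclude that $\sigma_1=\Lambda$. Equation
(\ref{beq}) reads $b^2=N-256\,r\,m'(0)+O(r^2)$, so the same combination
governs the area,
\be
\pi b^2=\pi|Z|^2+\Lambda r+O(r^2)\,. \label{area}
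\ee
In other words, the deviation from the area law is stationary along the
flow at the horizon. With $f=r^2/b^2$ we now have
\be
\sigma_1=\Lambda\,,\qquad f_2=\frac1{|Z|^2}\,,\qquad
f_3=-\frac{\Lambda}{\pi|Z|^4}\,. \label{three}
\ee
Substitution into (\ref{general}) gives the entropy in (\ref{main}), and
the mass follows from $dM=T\,d\cS$. At the two-derivative level $b$ is
concave with $b'(\infty)=1$, so $\Lambda$ is positive by (\ref{area}). In
terms of $E=M-M_0$ the result can thus be written as
\be
\cS=\cS_0+\sqrt{4\pi|Z|^2\Lambda\,E}+2\Lambda E+o(E)\,. \label{micro}
\ee

\medskip
The effective action also contains invariants that are not encoded in $F$.
Consider sums of chiral superspace integrals of
$\Phi\,\mathbb T(\ln\bar\Psi)$ and their conjugates. Here $\Phi$ and
$\Psi$ are functions of $X^I$ and $\hat A$ of Weyl weights $0$ and
$\kappa$, with $\Phi$ and $\ln\Psi$ regular along the flow. The kinetic
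multiplet $\mathbb T(\ln\bar\Psi)$ is the chiral multiplet whose lowest
component is the highest component of $\ln\bar\Psi$. For $\kappa=0$ these
are the full superspace integrals of \cite{dWKvZ}. For $\kappa\neq0$ they
are the invariants of \cite{BdWKL}, one of which accompanies the
$\hat A$-term in the reduction from five dimensions. Their first variation
is known to vanish on fully supersymmetric backgrounds \cite{dWKvZ,BdWL}.
That is not enough for us, because (\ref{three}) involves the first
departure from such a background. We assume that the extremal solution is
still a static supersymmetric configuration with vanishing $SU(2)$
triplets, and we show that the new contributions to (\ref{stab}),
(\ref{beq}) and (\ref{waldflow}) are of order $r^2$.

A chiral multiplet that is invariant under the residual supersymmetry is
determined by its lowest component. The higher components follow from the
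vanishing of the fermion variations, and they involve only the operator
$e^g\pa_r$ and background fields that are regular at the horizon. If the
lowest component is $O(r^2)$, then so are all the others. For a vector
multiplet the supersymmetry conditions of \cite{CDWKM} give
${\cal F}^-\!\cdot T^-=-16\,e^{2g}g'X'$, so that its highest component
satisfies
\be
\bar C=-2\big(\Box+\tfrac16R-D\big)X-\tfrac14\,{\cal F}^-\!\cdot T^-
=-2e^{3g}\,\vec\nabla^2Y=-2\,\frac{r^2y''}{b^3}=O(r^2)\,. \label{Cvec}
\ee
Now let $X$ be a vector multiplet scalar that is nonzero at the horizon,
and let $\Phi$ have weight zero. Up to terms of relative order $r^2$, the
rescaled lowest component of $X\Phi$ has the form $a_0/r+a_1$, which is
harmonic. To that order $X\Phi$ is therefore a vector multiplet, and
(\ref{Cvec}) applies to it. Tensor components are $O(r)$, so the
multiplication rule for chiral multiplets yields
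\be
C_\Phi=O(r^2)\,,\qquad 8\,\Box\Phi+F^-_\Phi\cdot T^-=O(r^2)\,.
\label{Cphi}
\ee
Writing $\ln\Psi$ as $\kappa\ln X$ plus a multiplet of weight zero, we
conclude that all components of $\mathbb T(\bar\Phi)$ and of
$\mathbb T(\ln\bar\Psi)$ are $O(r^2)$.

The variation of the new invariant with respect to the components of
$\Phi$ and $\ln\Psi$ is linear in these two kinetic multiplets. This has
two consequences. First, the multiplet that contains the dual field
strength, and that replaces $F_I$ in (\ref{stab}), acquires terms
proportional to $\pa_I\Phi\;\mathbb T(\ln\bar\Psi)$ and
$\pa_I\ln\Psi\;\mathbb T(\bar\Phi)$. These are $O(r^2)$ at the horizon and
they vanish at infinity, so $h$ is unchanged. Second, the dependence of
the components of $\Phi$ and $\Psi$ on $u$ and $D$ affects (\ref{beq}) and
(\ref{waldflow}) only at order $r^2$.

There remains the explicit dependence on $u$ and $D$. The Lagrangian of
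\cite{BdWKL} consists of two sets of terms. Those in the first set are
bilinear in the derivatives and higher components of $\Phi$ and
$\ln\bar\Psi$, and they contribute at order $r^2$. Those in the second set
are proportional to $\kappa$. Their dependence on $u$ and $D$ is
contained, after partial integration, in
\be
\kappa\Big[\tfrac12\big(\tfrac16R-D\big)
\big(8\,\Box\Phi+F^-_\Phi\cdot T^-\big)
+\Phi\,\big(E_4-\tfrac1{32}\hat C\big)\Big]\,, \label{Tlog}
\ee
where $E_4=-8u(1-fb'^2)/b^2+\cdots$ is the Euler density. The variation of
the first term is $O(r^2)$ by (\ref{Cphi}). For the second term we have,
at fixed $D+\frac13R$,
\[
\pa_u\big(E_4-\tfrac1{32}\hat C\big)
=-\frac8{b^2}\big[1-fb'^2-s(2-s)\big]=O(r^2)\,,
\]
while its derivative with respect to $D$ is $-12D=8r^2b''/b^3$. Hence
(\ref{three}) is unchanged. The derivation of (\ref{general}) did not
depend on the form of the higher-derivative terms, so (\ref{main}) is
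unchanged as well. Invariants outside this class, such as
higher-derivative couplings to hypermultiplets, are not covered by the
argument.

\medskip
It is useful to test (\ref{main}) by a method that does not involve the
throat expansion. Take $F=F^{(0)}+F^{(1)}\hat A$, and displace the
asymptotic moduli infinitesimally from the attractor point. The
two-derivative solution is then a Reissner-Nordstr\"om black hole of mass
$M$ and charge $Q=|Z|$, on which $\im F^{(1)}$ deviates from its attractor
value by $\delta m=\mu\,(1-Q^2/Mb)$, with $\mu$ constant. The Maxwell
equations give $F^-\!\cdot T^-=-16\,Q^2\,\delta F^{(1)}/b^4$ for the
multiplet $F^{(1)}$, and its highest component vanishes. The part of the
four-derivative Lagrangian that is linear in $\mu$ becomes
\be
\begin{aligned}
8\pi e^{-1}\delta{\cal L}&=-32\,\delta m\,\Big(E_4+\frac{16\,WQ^2}{b^4}\Big)\\
&=-256\,\delta m\;\frac{6M^2b^2-16MQ^2b+9Q^4}{b^8}\,.
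\end{aligned}
\ee
The first-order shift of the free energy at fixed $T$ is minus the
integral of this Lagrangian over the exterior region \cite{RS}. The
integral is elementary and gives
$256\pi^2Q\mu\,T^2(1+8\pi QT)+O(T^4)$. According to (\ref{main}) the free
energy is $M_0-T\cS_0-\pi|Z|^2\Lambda T^2(1+2\Lambda T)$, and in this
example $\Lambda=2\pi Q-256\pi\mu/Q$. Both terms agree.

\medskip
Finally we apply the result to type-IIA string theory on a Calabi-Yau
threefold of large volume, with intersection numbers $C_{ABC}$ and second
Chern class $c_{2A}$. The two central charges of the microscopic theory
are \cite{MSW}
\be
c_L=C_{ABC}\,p^Ap^Bp^C+c_{2A}\,p^A\,,\qquad
c_R=C_{ABC}\,p^Ap^Bp^C+\tfrac12c_{2A}\,p^A\,.
\ee
For simplicity we take $p^0=q_A=0$ and vanishing axions, so that
$h^0=h_A=0$. Then (\ref{S0}) gives $\cS_0=2\pi\sqrt{|q_0|\,c_L/6}$
\cite{CDWM}. By (\ref{dN}), $2\pi|Z|^2$ is the derivative of $\cS_0$ under
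a uniform rescaling of the charges, and so $\pi|Z|^2=\cS_0\,c_R/c_L$. The
coefficient of $T$ in the entropy is therefore
\be
2\pi|Z|^2\Lambda=\frac{2\pi^2}3\,c_R\,\Big[\,|h_0|+\frac{|q_0|}{c_L}\,
h^A\big(3\,C_{ABC}\,p^Bp^C+c_{2A}\big)\Big]\,, \label{CY}
\ee
where asymptotic flatness requires $|h_0|\,C_{ABC}h^Ah^Bh^C=\frac32$. For
$h$ proportional to the charges, (\ref{CY}) has no correction of first
order in $c_{2A}$, in accord with \cite{GO}.

The BPS mass contains the term $|q_0|/(4|h_0|)$, which identifies
$\rho=4|h_0|$ as the radius of the M-theory circle. The conformal field
theory applies when $\rho$ is large, and the second term in (\ref{CY}) is
then negligible. In that limit $\Lambda=\cS_0\,\rho/(8|q_0|)$ and
(\ref{micro}) becomes
\be
\cS=\cS_0+2\pi\sqrt{\frac{c_R\,\rho E}{12}}
+\frac{\cS_0\,\rho E}{4|q_0|}+o(E)\,. \label{macro}
\ee
On the microscopic side, adding an energy $E$ at fixed momentum raises the
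left- and right-moving levels by $\frac12\rho E$ each. Cardy's formula
then gives
\be
\cS=2\pi\sqrt{\frac{c_L}6\Big(|q_0|+\frac{\rho E}2\Big)}
+2\pi\sqrt{\frac{c_R}6\,\frac{\rho E}2}\,,
\ee
and its expansion coincides with (\ref{macro}), for all values of
$c_{2A}$. Had we used $\cS_0$ in place of $\pi|Z|^2$ in (\ref{main}), we
would have found $c_L$ instead of $c_R$. Thus the ratio of the area term
to Wald's entropy, $c_R/c_L$, is measured by the specific heat. At finite
$\rho$, or with $p^0\neq0$, where this conformal field theory does not
apply, (\ref{main}) is a prediction for the microscopic theory.

\end{document}
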